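\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\card}[1]{\lvert #1\rvert}

\title[Eleven Triangles and Stanley's Rank-Minimum Problem]
{Eleven Triangles: A Short Disproof of Stanley's\\
Rankwise Lower Bound for Differential Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Stanley suggested in 1988 that the power $Y^r$ of Young's lattice minimizes every rank size among $r$-differential posets. Dai, Deng, Shi, Wu, and Yang refuted this by finding, for each $r\geq3$, an infinite $r$-differential poset $P^{(r)}$ with
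\[
  \card{P^{(r)}_4}=\card{(Y^r)_4}-\left\lfloor\frac r3\right\rfloor
\]
and with the rank sizes of $Y^r$ below rank four. We give a simpler proof of their theorem. For $r=3$, five triples and a perfect matching give eleven edge-disjoint triangles in a graph on the third rank of $Y^3$, and a degree count turns them into a fourth rank of size $50$. Cartesian products give all larger $r$. We also observe that $50$ is the exact minimum for $r=3$.
\end{abstract}

\maketitle

\section*{Introduction}

Problem~6 of Stanley's paper on differential posets~\cite{Stanley1988} concerns the extreme values of the size of a given rank. The largest value was determined by Byrnes~\cite{Byrnes2012}. For the smallest, Stanley's candidate was the power $Y^r$ of Young's lattice, so that every $r$-differential poset $P$ would satisfy
\begin{equation}\label{eq:bound}
  \card{P_n}\geq\card{(Y^r)_n}\qquad(n\geq0);
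\end{equation}
see also~\cite[Question~17]{StanleyZanello2012}. Dai, Deng, Shi, Wu, and Yang~\cite{DaiEtAl2026} discovered that \eqref{eq:bound} fails at $n=4$ for all $r\geq3$. They exchange thirteen listed elements of $(Y^3)_4$ for twelve new ones, and justify the exchange by comparing the two lists on twelve points and twenty-two pairs. They then show that several such exchanges can be made simultaneously in $Y^r$.

We prove the same theorem without an exchange or a comparison of incidences. The fourth rank is built directly by dividing the edges of a graph on $(Y^3)_3$ into triangles and single edges. The axiom on common covers holds for every such division, and the axiom on the number of covers reduces to four vertex degrees. The only part of the construction that has to be listed is a set of five triples. For larger $r$ we take a product, so no further incidences have to be examined.

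The description of a rank as a hypergraph on the preceding rank comes from Stanley and Zanello~\cite[Section~2]{StanleyZanello2012}; see also~\cite{Byrnes2012}. The choice between a triangle and its three edges underlies Wagner's crown construction, used in~\cite{Lewis2007,DaiEtAl2026b}. From~\cite{DaiEtAl2026} we take the plan of keeping $Y^3$ through rank three and continuing above rank four by the standard reflection.

Section~\ref{sec:definitions} fixes notation and states the theorem. Section~\ref{sec:finite} constructs the fourth rank for $r=3$, Section~\ref{sec:infinite} adds the higher ranks, and Section~\ref{sec:general} treats general $r$.

\section{Definitions and the main theorem}\label{sec:definitions}

For a graded poset $P$ with ranks $P_0,P_1,\dots$, put $F_P(q)=\sum_n\card{P_n}q^n$, and let $d(x)$ be the number of lower covers of $x$.

\begin{definition}
Let $r\geq1$ be an integer. A locally finite graded poset with a least element is \emph{$r$-differential} if
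\begin{enumerate}
  \item[\textup{(D1)}] any two distinct elements of equal rank have equally many common upper covers and common lower covers;
  \item[\textup{(D2)}] every element $x$ has exactly $d(x)+r$ upper covers.
\end{enumerate}
A finite graded poset with a least element and top rank $n$ is a \emph{partial $r$-differential poset of rank $n$} if these conditions hold in all ranks below $n$.
\end{definition}

Young's lattice $Y$, the set of integer partitions ordered by containment of diagrams, is $1$-differential, and the product of an $r$-differential and an $s$-differential poset is $(r+s)$-differential. Both facts are standard~\cite{Stanley1988}. Clearly $F_{P\times Q}=F_PF_Q$.

\begin{theorem}[Dai--Deng--Shi--Wu--Yang]\label{thm:main}
Let $r\geq3$. There is an infinite $r$-differential poset $P^{(r)}$ with
\[
  \card{P^{(r)}_i}=\card{(Y^r)_i}\quad(0\leq i\leq3),
  \qquad
  \card{P^{(r)}_4}=\card{(Y^r)_4}-\left\lfloor\frac r3\right\rfloor,
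\]
where
\begin{equation}\label{eq:rank4}
  \card{(Y^r)_4}=\frac{r(r+1)(r^2+17r+42)}{24}.
\end{equation}
For $r=3$, the rank sizes begin $1,3,9,22,50$, against $1,3,9,22,51$ for $Y^3$.
\end{theorem}

Lower bounds that do hold in every differential poset can be found in~\cite{StanleyZanello2012,Miller2013,GaetzVenkataramana2020,NazirShah2026}.

\section{The fourth rank for \texorpdfstring{$r=3$}{r=3}}\label{sec:finite}

\subsection{The graph on rank three}

As in~\cite{DaiEtAl2026}, elements of $Y^3$ are written $(\lambda;\mu;\nu)$, with $0$ for the empty partition, $11$ for $(1,1)$, and so on. Let $G$ be the graph on $(Y^3)_3$ in which two distinct elements are adjacent if they have a common lower cover, that is, if they differ by moving one cell. This lower cover is unique, since it is their intersection.

An element of rank two has four upper covers if its two cells lie in one coordinate, and five otherwise. It therefore supplies three or four neighbours, respectively, to each element covering it. This gives the degrees in $G$:
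\begin{equation}\label{eq:degrees}
\renewcommand{\arraystretch}{1.15}
\begin{array}{lcccc}
\toprule
x,\text{ up to permuting coordinates}&\text{number}&\deg x&d(x)+3&\text{excess}\\
\midrule
(3;0;0),\ (111;0;0)&6&3&4&-1\\
(21;0;0)&3&3+3&5&1\\
(2;1;0),\ (11;1;0)&12&3+4&5&2\\
c=(1;1;1)&1&4+4+4&6&6\\
\bottomrule
\end{array}
\end{equation}
Here the \emph{excess} of $x$ is $e(x)=\deg x-(d(x)+3)$. Call the twelve vertices in the third row \emph{mixed}. The degrees sum to $132$, so $G$ has $66$ edges.

\subsection{Eleven triangles}

\begin{lemma}\label{lem:triangles}
The graph $G$ has eleven edge-disjoint triangles such that each vertex $x$ of positive excess lies in exactly $e(x)$ of them, and the other vertices lie in none.
\end{lemma}

\begin{proof}
Pair off the mixed vertices as follows. In a permutation of $(2;1;0)$, interchange the entries $1$ and $0$. In a permutation of $(11;1;0)$, interchange the entries $11$ and $1$. Either operation moves one cell, so partners are adjacent. Every mixed vertex is also one move from $c$. Adjoining $c$ to each pair thus gives six triangles that meet only in $c$.

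Next, partition the fifteen vertices of excess $1$ or $2$ into five triples. The subscripts $A,\dots,F$ mark the six pairs just defined.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lll@{\qquad}l}
(2;0;1)_A  &(11;0;1)_F &(21;0;0)   &\text{are covered by }(21;0;1),\\
(11;1;0)_B &(2;1;0)_A  &(1;2;0)_C  &\text{cover }(1;1;0),\\
(1;11;0)_B &(0;21;0)   &(0;11;1)_D &\text{cover }(0;11;0),\\
(0;2;1)_C  &(0;1;2)_E  &(0;1;11)_D &\text{cover }(0;1;1),\\
(0;0;21)   &(1;0;11)_F &(1;0;2)_E  &\text{are covered by }(1;0;21).
\end{array}
\]
Each row is a triangle, by the definition of $G$ or by (D1) in $Y^3$. No row contains $c$ or two partners, so all eleven triangles are edge-disjoint. The vertex $c$ lies in six of them, each mixed vertex in two, and each permutation of $(21;0;0)$ in one.
\end{proof}

\subsection{The new rank}

\begin{proposition}\label{prop:fifty}
Ranks zero through three of $Y^3$ extend to a partial $3$-differential poset of rank four with $50$ elements in its top rank.
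\end{proposition}

\begin{proof}
Take the eleven triangles of Lemma~\ref{lem:triangles}, the $66-33=33$ edges of $G$ that they do not use, and the six singletons $\{x\}$ with $e(x)=-1$. For each of these $11+33+6=50$ vertex sets, create an element of rank four covering exactly that set.

Two adjacent vertices lie together in exactly one of the sets, and two nonadjacent vertices in none. This is (D1) in rank three. A triangle through $x$ accounts for two edges at $x$ but only one upper cover. So a vertex of positive excess has $\deg x-e(x)$ upper covers, and a vertex of excess $-1$ has $\deg x+1$. In both cases the number is $d(x)+3$, which is (D2). Below rank three the axioms are those of $Y^3$.
\end{proof}

\section{Passage to an infinite poset}\label{sec:infinite}

The higher ranks come from Wagner's reflection construction~\cite[Proposition~6.1]{Stanley1988}, whose proof we include.

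\begin{proposition}\label{prop:reflection}
Every partial $r$-differential poset of rank $n\geq1$ forms ranks $0,\dots,n$ of an infinite $r$-differential poset.
\end{proposition}

\begin{proof}
Place a copy of rank $n-1$ in rank $n+1$, joined to rank $n$ by the mirror images of the existing cover relations. Upper and lower covers of elements of rank $n$ now correspond bijectively, which gives (D1) in that rank. Then give each $x$ of rank $n$ another $r$ upper covers that cover nothing else. This preserves (D1) and gives (D2). Repeat indefinitely.
\end{proof}

Since $F_Y=1+q+2q^2+3q^3+5q^4+\cdots$, we have $F_Y^3=1+3q+9q^2+22q^3+51q^4+\cdots$. Propositions~\ref{prop:fifty} and~\ref{prop:reflection} therefore give an infinite $3$-differential poset $Q$ with
\begin{equation}\label{eq:Q}
  F_Q\equiv F_Y^3-q^4\pmod{q^5}.
\end{equation}

\section{Products and the case of general \texorpdfstring{$r$}{r}}\label{sec:general}

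\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor r/3\rfloor$ and $P^{(r)}=Q^k\times Y^{r-3k}$, omitting the last factor if $r=3k$. This poset is infinite and $r$-differential. As $F_Y$ has constant term $1$, \eqref{eq:Q} gives
\[
  F_{P^{(r)}}\equiv(F_Y^3-q^4)^k\,F_Y^{r-3k}\equiv F_Y^r-kq^4\pmod{q^5},
\]
which is the asserted comparison of rank sizes. Finally, by the binomial theorem, the coefficient of $q^4$ in $\bigl(1+(q+2q^2+3q^3+5q^4)\bigr)^r$ is
\[
  5r+10\binom r2+6\binom r3+\binom r4=\frac{r(r+1)(r^2+17r+42)}{24}.
\]
This is \eqref{eq:rank4}.
\end{proof}

The least possible size of the fourth rank was left undetermined in~\cite{DaiEtAl2026}. The following complement, which the proof above does not use, shows that it is $50$ when $r=3$.

\begin{proposition}
Every $3$-differential poset $P$ has $\card{P_4}\geq50$.
\end{proposition}

\begin{proof}
Write $p_n=\card{P_n}$, and let $s_n$ count the $z\in P_n$ with $d(z)=1$. For $n\geq2$, axioms (D2) and (D1) give, respectively,
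\[
  \sum_{z\in P_n}d(z)=3(p_0+\dots+p_{n-1}),
  \qquad
  E_n:=\sum_{z\in P_n}\binom{d(z)}2=\sum_{y\in P_{n-2}}\binom{d(y)+3}2.
\]
Summing the identity $3=2d-\binom d2+\frac12(d-2)(d-3)$ over $P_n$ yields
\begin{equation}\label{eq:lower}
  3p_n\geq6(p_0+\dots+p_{n-1})-E_n+s_n.
\end{equation}

There are three elements of rank one, so $E_3=18$. Any two of them have exactly one common upper cover. Hence $P_2$ consists either of three elements with $d=2$ and six with $d=1$, or of one element with $d=3$ and nine with $d=1$. Accordingly $(p_2,E_4)$ is $(9,66)$ or $(10,69)$.

Suppose that $x$ covers only $y$ and that $d(y)=1$. Then $x$ has four upper covers but shares its lower cover with only three other elements. By (D1), some element covers only $x$. Applying this twice, starting from rank two, gives $s_3,s_4\geq6$. Now \eqref{eq:lower} gives first $p_3\geq2p_2+4\geq22$, and then $3p_4\geq162+6p_2-E_4\geq150$.
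\end{proof}

Our argument does not decide \eqref{eq:bound} for $r=1$ or $r=2$.

\end{document}
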